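\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathfrak C}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\alt}{alt}

\title{Distality through coheirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon proved that an NIP theory is distal if and only if commuting invariant types are orthogonal, if and only if generically stable measures are smooth, and that each condition can be tested in dimension 1. We give a short, self-contained proof. Its main step turns a failure of distality into one coheir that is orthogonal to none of the limit types along an indiscernible sequence.
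\end{abstract}

\tableofcontents

\section{Introduction}

Distality, introduced in \cite{Distal}, says that an NIP theory has no stable part. We begin with an example from that paper, which shows the idea of our proof.

Colour a dense linear order with infinitely many colours, each of them dense. Let $I$ be an increasing sequence of points of distinct colours, and let $b$ be a point of a further colour lying to the right of $I$. Then $I$ is indiscernible over $b$, yet every cut of $I$ can be filled by a point having the colour of $b$. This is a failure of distality. The particular point $b$ is unimportant here: it can be replaced by the invariant type $q$ of a point at $+\infty$ with a new colour. If $p$ is a limit type of $I$, then $p(x)\cup q(y)$ does not decide whether $x$ and $y$ have the same colour.

We show that such a type $q$ exists whenever distality fails, and that it can be taken in as many variables as $b$ has coordinates. This yields at once a non-smooth generically stable measure and a pair of commuting types that are not orthogonal. Since commuting and orthogonality are symmetric relations, it also lets us exchange the dimension of $I$ with that of $b$.

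\subsubsection*{Organization and main result}

We prove the following theorem, which is Theorem 1.1 of \cite{Distal}.

\begin{thm}[Simon]\label{main}
For an NIP theory $T$, these conditions are equivalent:
\begin{enumerate}
\item every indiscernible sequence is distal;
\item invariant types that commute are orthogonal;
\item every generically stable measure is smooth.
\end{enumerate}
Each is also equivalent to its restriction to dimension 1, that is, to sequences of single elements, to pairs of types in one variable each, and to measures in one variable, respectively.
\end{thm}

The rest of this section fixes notation and proves one lemma on limit types. In Section 2 we compare each of the three conditions with a property $\D(m,n)$ that records two dimensions. The main step is Proposition \ref{key}. Apart from compactness and the basic properties of invariant types, we use only that NIP bounds alternation and shattering.

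\subsubsection*{Earlier proofs}

The proof in \cite{Distal} rests on shrinking, expanding and sliding of indiscernible sequences, and on a strong base change lemma. It obtains smoothness from smooth extensions and indiscernible sequences of measures. It reduces to dimension 1 by building an array and extracting weakly linked sequences from it; that argument is reworked in detail in \cite[Proposition 1.17]{ACGZ}. The later treatment in \cite[Chapter 9]{Guide} develops a theory of distal types, and derives smoothness from the strong honest definitions of Chernikov and Simon \cite{CS2}. None of these tools is needed below, and we never form a product of measures.

Several of our ideas come from those sources. The property $\D(m,n)$ is the external characterization of \cite[Lemma 2.7]{Distal}, and Propositions \ref{seq} and \ref{types} (left to right) follow Simon's arguments. Lemma \ref{weight} is a form of bounded weight, see \cite{Sh715} and \cite[Section 1.5]{Distal}. Lemma \ref{isolate} is essentially the definition of a distal type in \cite{Guide}. Exchanging the sequence with the parameter is the strategy of \cite[Theorem 2.28]{Distal}.

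The closest statements to Proposition \ref{key} are the strong base change lemma \cite[Lemma 2.8]{Distal} and \cite[Lemma 9.10]{Guide}, which produces a commuting type from a non-distal one. Our contribution is to write down the required partial type explicitly and to check in one step that it is finitely satisfiable in a small model. To do so we maximize alternations inside a saturated model, a device familiar from honest definitions \cite{CS1}. Finally, our proof of smoothness shortens the one in \cite{Guide}. It keeps the compactness argument of \cite[Proposition 19]{CS2}, but applies it to Morley sequences, so that no pairs of structures are involved.

\subsection{Preliminaries}

Throughout, $T$ is a complete NIP theory in a language $L$, and $\monster$ is a monster model. Parameter sets and sequences are small. Tuples are finite until the last paragraph of the paper.

For a formula $\psi(x)\in L(\monster)$ and an indiscernible sequence $I$, let $\alt(\psi,I)$ be the number of maximal convex pieces of $I$ on which $\psi$ has constant truth value. NIP enters in two standard forms:
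\begin{itemize}
\item for each $\psi(x,z)\in L$, the numbers $\alt(\psi(x,d),I)$ have a finite bound independent of $d$ and $I$;
\item no formula shatters arbitrarily large finite sets.
\end{itemize}

An \emph{invariant type} is a global type invariant over some small set. If $p(x)$ and $q(y)$ are $A$-invariant and $B\supseteq A$, then $(p\otimes q)|_B=\tp(a,b/B)$, where $b\models q|_B$ and $a\models p|_{Bb}$. This product is associative. The types \emph{commute} if $p(x)\otimes q(y)=q(y)\otimes p(x)$, and they are \emph{orthogonal} if $p(x)\cup q(y)$ is a complete global type. In a \emph{Morley sequence} of $p$ over $B$, each term realizes $p$ over $B$ and the preceding terms. Such sequences exist in every order type and are $B$-indiscernible.

A partial type finitely satisfiable in a model $M$ extends to a global type finitely satisfiable in $M$. Such a global type, a \emph{coheir}, is $M$-invariant. If $\tp(c/B)$ and $\tp(c'/Bc)$ are finitely satisfiable in $M\subseteq B$, then so is $\tp(cc'/B)$.

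\subsubsection{Measures}

A measure is a finitely additive probability measure on definable sets. A global measure $\mu(x)$ is \emph{generically stable} if there is a small model $M$ such that:
\begin{itemize}
\item $\mu$ is \emph{finitely satisfiable} in $M$: each formula of positive measure has a solution in $M$;
\item $\mu$ is \emph{definable} over $M$: for each $\psi(x,z)\in L$, the number $\mu(\psi(x,d))$ is a continuous function of $\tp(d/M)$.
\end{itemize}
It is \emph{smooth over} a model $N$ if $\mu|_N$ has only one global extension, and \emph{smooth} if this holds for some small $N$. See \cite{HPS} for background.

\subsubsection{Cuts and limit types}

We write $+$ for concatenation. A \emph{cut} of $I$ is a pair $(I_1,I_2)$ with $I=I_1+I_2$. It is \emph{Dedekind} if both parts are non-empty, $I_1$ has no last term and $I_2$ has no first term. A tuple $a$ \emph{fills} the cut over $A$ if $I_1+a+I_2$ is $A$-indiscernible; we omit $A$ when it is empty.

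Let $I=(a_t)_{t\in\mathcal I}$ be indiscernible, with $\mathcal I$ dense and without endpoints. For $t\in\mathcal I$, the \emph{limit type} $p_t(x)$ consists of the formulas of $L(\monster)$ that hold of $a_s$ for all $s<t$ close enough to $t$. It is complete by NIP. It is finitely satisfiable in $I$, and hence invariant.

\subsection{Weight}

\begin{lemma}\label{weight}
With this notation, if $|\mathcal I|>|T|$, then every invariant type $q(y)$ commutes with some $p_t$.
\end{lemma}

\begin{proof}
We first check that $p_s$ and $p_t$ commute when $s<t$. If a formula $\chi(x,x')$ lies in either product of $p_s(x)$ and $p_t(x')$, then $\chi(a_u,a_v)$ holds for some $u<s$ and $v<t$ as close to $s$ and $t$ as we wish. So if the two products disagreed on $\chi$, we could choose
\[u_0<u_1<\dots<s<v_0<v_1<\dots<t\]
such that $\chi(a_{u_i},a_{v_i})$ holds exactly for even $i$. These pairs form an indiscernible sequence, contradicting NIP.

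Now suppose that $q$ commutes with no $p_t$. For each $t$, some formula $\chi_t(x,y,c_t)$, with $\chi_t\in L$, lies in $p_t\otimes q$ but not in $q\otimes p_t$. Infinitely many of the $\chi_t$ are equal to one formula $\chi$. Let $F$ be a finite set of such indices, and let $B$ be a small set containing $I$ and $(c_t)_{t\in F}$ over which $q$ is invariant.

Given $S\subseteq F$, realize the following types in turn, each over $B$ and all earlier choices: first $e_t\models p_t$ for $t\in F\setminus S$, then $b\models q$, then $e_t\models p_t$ for $t\in S$. For $t\in F$, the formula $\chi(e_t,b,c_t)$ holds if and only if $t\in S$. Since the $p_t$ commute, $\tp((e_t)_{t\in F}/B)$ does not depend on $S$, so we may use the same $e_t$ for all $S$. Thus $\chi$ shatters $\{e_tc_t:t\in F\}$. As $F$ can be arbitrarily large, this contradicts NIP.
\end{proof}

\section{Distal theories}

\subsection{Indiscernible sequences}

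We recall the definition from \cite{Distal}. An infinite indiscernible sequence $I$ is \emph{distal} if the following holds for every dense indiscernible sequence $J$ with the EM-type of $I$: whenever two tuples fill distinct Dedekind cuts of $J$, inserting both of them leaves $J$ indiscernible. The theory is distal if condition (1) of Theorem \ref{main} holds.

\begin{defi}
For $m,n\geq 1$, let $\D(m,n)$ be the following statement. Let $A$ be a set, $b$ an $n$-tuple and $(I_1,I_2)$ a Dedekind cut of an $Ab$-indiscernible sequence of $m$-tuples. Then every tuple that fills this cut over $A$ also fills it over $Ab$.
\end{defi}

A failure of $\D(m,n)$ can be copied onto any sequence with the right EM-type.

\begin{lemma}\label{witness}
Suppose that $\D(m,n)$ fails. Then there are a set $A$, a formula $\phi(x,y)\in L(A)$ with $|x|=m$ and $|y|=n$, and an EM-type $\Phi$ over $A$, such that for every infinite $A$-indiscernible sequence $K$ of EM-type $\Phi$ there is a tuple $b$ satisfying:

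(i) $\phi(x,b)$ holds of every term of $K$;

(ii) every cut of $K$ is filled over $A$ by some $a$ with $\models\neg\phi(a,b)$.
\end{lemma}

\begin{proof}
Let $A$, $b_0$, $(I_1,I_2)$ and the filling tuple $a_0$ form a counterexample. There are finite increasing tuples $\bar u$ from $I_1$ and $\bar v$ from $I_2$, and a formula over $Ab_0$ that holds of the increasing tuples of $I_1+I_2$ but fails of $\bar ua_0\bar v$. Add $\bar u\bar v$ to $A$, and keep only the part of the sequence strictly between $\bar u$ and $\bar v$. We still have a counterexample, and now some $\phi(x,y)\in L(A)$ is such that $\phi(x,b_0)$ holds on $I_1+I_2$ and fails at $a_0$. Let $\Phi$ be the EM-type of $I_1+I_2$ over $A$.

Given $K$, compactness provides $b$ such that $\bar cb\equiv_A\bar db_0$ for all increasing tuples $\bar c$ from $K$ and $\bar d$ from $I_1+I_2$ of equal length. This gives (i). For (ii), take finite increasing tuples $\bar c_1,\bar c_2$ from the two sides of a cut of $K$. An automorphism over $A$ sends $b$ to $b_0$, $\bar c_1$ into $I_1$ and $\bar c_2$ into $I_2$. The preimage $a$ of $a_0$ satisfies $\neg\phi(a,b)$, and $\bar c_1+a+\bar c_2$ conforms to $\Phi$. Compactness finishes the proof.
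\end{proof}

We call such a tuple $b$ a \emph{witness} for $K$. This depends only on $\tp(b/AK)$.

\begin{prop}\label{seq}
If all indiscernible sequences of $m$-tuples are distal, then $\D(m,n)$ holds for every $n$. Conversely, $\D(m,m)$ implies that they are all distal.
\end{prop}

\begin{proof}
In a dense distal sequence, tuples filling $k$ distinct Dedekind cuts can all be inserted together without destroying indiscernibility. Indeed, after inserting the first one, the sequence is still dense and distal, and by distality the other $k-1$ tuples fill distinct Dedekind cuts of it; now use induction.

Suppose that $\D(m,n)$ fails. Take $K$ as in Lemma \ref{witness}, indexed by $\mathbb Q$, and a witness $b$ for it. Fill $k$ irrational cuts with tuples satisfying $\neg\phi(x,b)$. If $K$ were distal, inserting them would give an indiscernible sequence $K'$ with $\alt(\phi(x,b),K')=2k+1$. This is impossible for large $k$.

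Conversely, assume $\D(m,m)$. Let $a$ and $b$ fill the distinct Dedekind cuts $(J_1,J_2+J_3)$ and $(J_1+J_2,J_3)$ of a sequence of $m$-tuples. Then $J_1+J_2$ is indiscernible over $J_3b$, and $a$ fills $(J_1,J_2)$ over $J_3$. So $a$ fills it over $J_3b$. Hence every increasing tuple from $J_1+a+J_2+b+J_3$ has the type of an increasing tuple from $J_1+J_2+b+J_3$, and the former sequence is indiscernible.
\end{proof}

\subsection{Invariant types}

We draw one consequence from $\D(m,n)$ and one from its failure. Both will be used twice.

\begin{lemma}\label{isolate}
Assume $\D(m,n)$. Let $p$ be an $A$-invariant $m$-type, $b$ an $n$-tuple and $I$ a Morley sequence of $p$ over $Ab$ indexed by $\omega$. Then $p|_{AI}\vdash p|_{Ab}$.
\end{lemma}

\begin{proof}
Let $a\models p|_{AI}$. Let $J$ be a Morley sequence of $p$ over $AIab$, indexed by the negative integers. Then $I+a+J$ is a Morley sequence over $A$, and $I+J$ is one over $Ab$. By $\D(m,n)$, the tuple $a$ has the same type over $Ab$ as the terms of $I$.
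\end{proof}

\begin{prop}[One coheir for all limit types]\label{key}
Suppose that $\D(m,n)$ fails, and let $\mathcal I$ be a dense order without endpoints. There are an indiscernible sequence $I=(a_t)_{t\in\mathcal I}$ of $m$-tuples, an invariant $n$-type $q(y)$ and a formula $\phi(x,y)$ with parameters, such that for every $t\in\mathcal I$:
\[\phi(a_t,y)\in q\qquad\text{and}\qquad p_t(x)\cup q(y)\cup\{\neg\phi(x,y)\}\text{ is consistent.}\]
\end{prop}

\begin{proof}
Take $A$, $\phi$ and $\Phi$ from Lemma \ref{witness}, and let $I$ be $A$-indiscernible of EM-type $\Phi$, indexed by $\mathcal I$. Let $M\supseteq AI$ be a small $(|A|+|\mathcal I|)^+$-saturated model. Call a formula $\psi(x)\in L(\monster)$ \emph{large} if it holds throughout some infinite convex piece of $I$, and set
\[\Sigma(y)=\{\phi(a_t,y):t\in\mathcal I\}\cup\{\exists x\,(\psi(x)\wedge\neg\phi(x,y)):\psi\text{ large}\}.\]

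We claim that $\Sigma$ is finitely satisfiable in $M$. Let $\psi_1,\dots,\psi_k$ be large. Among the $A$-indiscernible sequences obtained by inserting finitely many tuples of $M$ into $I$, choose $K$ for which
\[\alt(\psi_1,K)+\dots+\alt(\psi_k,K)\]
is maximal. This is possible by NIP. By saturation, $M$ contains a witness $b$ for $K$. In particular $\phi(a_t,b)$ holds for all $t$.

Fix $j\leq k$. As only finitely many tuples were inserted, $\psi_j$ holds throughout an infinite convex piece of $K$. Choose a cut with terms of this piece on both sides. By saturation, some $a\in M$ fills it over $A$ and satisfies $\neg\phi(a,b)$. If $\psi_j(a)$ failed, inserting $a$ would raise the $j$th summand and lower none of the others, contrary to maximality. So $\psi_j(a)\wedge\neg\phi(a,b)$ holds. This proves the claim.

Let $q\supseteq\Sigma$ be a global type finitely satisfiable in $M$. Every formula of $p_t$ is large, so compactness shows that $q$ is as required.
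\end{proof}

\begin{prop}\label{types}
$\D(m,n)$ holds if and only if, whenever an invariant $m$-type commutes with an invariant $n$-type, the two are orthogonal.
\end{prop}

\begin{proof}
Assume $\D(m,n)$, and let $p$ and $q$ be such commuting types, both $A$-invariant. Given a small $B\supseteq A$, let $I$ be a Morley sequence of $p$ over $B$ indexed by $\omega$. Take any $a\models p|_{BI}$ and $b\models q|_{BI}$. By associativity, $q$ commutes with all powers of $p$, so $I$ is a Morley sequence of $p$ over $Bb$. Lemma \ref{isolate} gives $a\models p|_{Bb}$. Thus $p|_{BI}\cup q|_{BI}\vdash(p\otimes q)|_B$. As $B$ was arbitrary, $p$ and $q$ are orthogonal.

If $\D(m,n)$ fails, apply Proposition \ref{key} with $|\mathcal I|>|T|$. By Lemma \ref{weight}, $q$ commutes with some $p_t$. Since $\phi(a_s,y)\in q$ for all $s$, we have $\phi(x,y)\in p_t\otimes q$. So $p_t\cup q$ is consistent with both $\phi$ and $\neg\phi$, and these types are not orthogonal.
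\end{proof}

\begin{cor}\label{sym}
$\D(m,n)$ and $\D(n,m)$ are equivalent.
\end{cor}

\begin{rem}
In \cite{Distal}, invariant types are also taken over a $\kappa$-saturated model $N$, with $\kappa>|T|$ and a base $A\subset N$ of size less than $\kappa$. The proof covers that setting too. In the first half, let $B$ range over the finite extensions of $A$ in $N$, and choose $I$ inside $N$. In the second half, restrict $p_t$ and $q$ to a sufficiently saturated $N\supseteq M$.
\end{rem}

\subsection{Generically stable measures}

\begin{prop}\label{smooth}
Assume $\D(m,n)$ for all $n$. If a global measure $\mu(x)$ with $|x|=m$ is definable over a small model $M$ and finitely satisfiable in it, then $\mu$ is smooth over $M$.
\end{prop}

\begin{proof}
Fix $\phi(x,y)\in L$, a tuple $b$ and $\varepsilon>0$. Let $P$ be the set of global $m$-types finitely satisfiable in $M$. It is compact, and it is small because its members are limits of ultrafilters on $M^m$. Well-order $P$, and for each $p\in P$ in turn choose a Morley sequence $I_p$ of $p$, indexed by $\omega$, over $Mb$ and the sequences already chosen. The type of the whole family $(I_p)_{p\in P}$ over $Mb$ is finitely satisfiable in $M$.

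By Lemma \ref{isolate}, each $p\in P$ contains a formula over $MI_p$ that implies $\phi(x,b)$ or implies $\neg\phi(x,b)$. Finitely many of these formulas cover $P$, and hence cover $M^m$. Grouping them by sign, we obtain $\theta^+(x,z),\theta^-(x,z)\in L$ and a tuple $d$, with $\tp(d/Mb)$ finitely satisfiable in $M$, such that
\begin{equation}\label{imp}
\theta^+(x,d)\vdash\phi(x,b),\qquad\theta^-(x,d)\vdash\neg\phi(x,b),
\end{equation}
and $\theta^+(x,d)\vee\theta^-(x,d)$ holds on all of $M^m$. This disjunction has measure 1, because $\mu$ is finitely satisfiable in $M$.

By definability, there is $\rho(z)\in\tp(d/M)$ such that
\[\mu(\theta^+(x,d')\vee\theta^-(x,d'))>1-\varepsilon\quad\text{whenever }\models\rho(d').\]
The implications \eqref{imp} are expressed by a formula of $\tp(d/Mb)$. So some $d'\in M$ satisfies $\rho$ and satisfies \eqref{imp} in place of $d$. For any global extension $\nu$ of $\mu|_M$ we then have
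\[\mu(\theta^+(x,d'))\ \leq\ \nu(\phi(x,b))\ \leq\ 1-\mu(\theta^-(x,d')).\]
The two bounds differ by less than $\varepsilon$, and $\mu$ itself is such an extension. As $\varepsilon$, $\phi$ and $b$ were arbitrary, $\nu=\mu$.
\end{proof}

For the converse we use, as in \cite{Distal}, the average measure of an indiscernible sequence from \cite[Proposition 3.7]{HPS}.

\begin{prop}\label{nonsmooth}
If $\D(m,n)$ fails, then some generically stable measure in $m$ variables is not smooth over any small model.
\end{prop}

\begin{proof}
Take $I$, $q$ and $\phi$ from Proposition \ref{key}, with $\mathcal I=(0,1)$. For $\psi(x)\in L(\monster)$, the set $\{t:{}\models\psi(a_t)\}$ is a finite union of intervals. Let $\mu(\psi)$ be its length. For every $k\geq1$,
\begin{equation}\label{avg}
\Bigl|\,\mu(\psi)-\tfrac1k\,\#\{0<i<k:{}\models\psi(a_{i/k})\}\Bigr|\ \leq\ \frac{\alt(\psi,I)}{k}.
\end{equation}
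As $\alt(\psi(x,d),I)$ is bounded independently of $d$, this shows that $\mu(\psi(x,d))$ is a uniform limit of locally constant functions of $\tp(d/I)$. Also, $\mu$ is finitely satisfiable in $I$. So $\mu$ is generically stable.

Let $N$ be a small model, and let $b$ realize $q$ over $N$, $I$ and the parameters of $\phi$. Then $\mu(\phi(x,b))=1$. By Proposition \ref{key} and compactness, for each $t$ there is $e_t\models p_t|_N$ satisfying $\neg\phi(e_t,b)$. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers, and define a global measure by
\[\nu(\psi)=\lim_{k\to\mathcal U}\ \tfrac1k\,\#\{0<i<k:{}\models\psi(e_{i/k})\}.\]
If $\psi\in L(N)$, then $\psi(e_t)\leftrightarrow\psi(a_t)$ holds for all but finitely many $t$, so $\nu(\psi)=\mu(\psi)$ by \eqref{avg}. But $\nu(\phi(x,b))=0$. Hence $\mu$ is not smooth over $N$.
\end{proof}

\subsection{Reduction to dimension 1}

\begin{proof}[Proof of Theorem \ref{main}]
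Each of the three conditions, restricted to dimension 1, implies $\D(1,1)$. This is given by Propositions \ref{seq}, \ref{types} and \ref{nonsmooth}, respectively.

For any $m$, the property $\D(m,1)$ implies $\D(m,n)$ for all $n$: move the coordinates of $b$ into $A$ one at a time. Using this twice, with Corollary \ref{sym} in between, we get for all $m$ and $n$
\[\D(1,1)\ \Longrightarrow\ \D(1,m)\ \Longrightarrow\ \D(m,1)\ \Longrightarrow\ \D(m,n).\]
Propositions \ref{seq}, \ref{types} and \ref{smooth} now give (1), (2) and (3) in every finite dimension.

They follow for infinite tuples as well. Their hypotheses pass to finite sets of coordinates, and indiscernibility, orthogonality and smoothness over a fixed model can all be checked on finite sets of coordinates. Finally, each condition trivially implies its own restriction to dimension 1, so all six statements are equivalent.
\end{proof}

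\begin{thebibliography}{9}

\bibitem{ACGZ}
M. Aschenbrenner, A. Chernikov, A. Gehret and M. Ziegler, \emph{Distality in valued fields and related structures}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2008.09889.

\bibitem{CS1}
A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013).

\bibitem{CS2}
A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1202.2650.

\bibitem{HPS}
E. Hrushovski, A. Pillay and P. Simon, \emph{Generically stable and smooth measures in NIP theories}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1002.4763.

\bibitem{Sh715}
S. Shelah, \emph{Classification theory for elementary classes with the dependence property: a modest beginning}, Sci. Math. Jpn. 59 (2004).

\bibitem{Distal}
P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013); arXiv:1103.2239.

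\bibitem{Guide}
P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015; arXiv:1208.3944.

\end{thebibliography}

\end{document}
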